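# Sharp ruin asymptotics under optimal investment in a partially observed Markov environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** An insurer divides its capital among several assets. Returns and claims are driven by a Markov chain in general state space, which need not be observed. We prove that the smallest probability of ruin attainable by any investment strategy is asymptotic to $Cr(x)u^{-\mathfrak r}$ as the initial capital $u$ tends to infinity, where $x$ is the initial state and $0<C<\infty$. The exponent $\mathfrak r$ is the positive zero of an optimized Gärtner–Ellis limit, and $r$ solves a nonlinear eigenvalue problem on the space of filters. The returns of every asymptotically optimal strategy converge to those of a long-horizon investor with relative risk aversion $1+\mathfrak r$. The proof uses neither regeneration nor a renewal theorem.

## 1. Introduction and summary

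Suppose that in period $n$ an insurer holds a portfolio $\pi_n$ of assets with gross returns $R_n$ and pays net claims $B_n$. Its capital satisfies

$$Z_n=\langle\pi_n,R_n\rangle Z_{n-1}-B_n,\qquad Z_0=u. \tag{1.1}$$

If the portfolio is fixed and $\{(R_n,B_n)\}$ is i.i.d., the theory of random recurrence equations of Kesten (1973) and Goldie (1991) gives

$$\mathbb P\{\text{ruin}\}\sim Cu^{-\mathfrak r}\qquad\text{as }u\to\infty. \tag{1.2}$$

Estimates of this form were obtained for finite Markov environments by de Saporta (2005), for bounded Markov-dependent coefficients by Roitershtein (2007), and for unbounded functions of a Harris chain by Collamore (2009). Recent contributions include Alsmeyer and Behme (2026) and Promyslov (2026).

In all of this work the law of the discount factors is given in advance. In the ruin problem, however, that law is the insurer's choice, and it determines the exponent. Moreover, dependence makes returns predictable, so the insurer has reason to react to what it sees. The natural questions are how small the probability of ruin can be made, and how one should invest to make it so.

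Ferguson (1965) proposed that minimizing the probability of ruin should, for large capital, amount to maximizing a suitable utility. This has been confirmed for models with a riskless asset, a Black–Scholes stock and light-tailed claims, where the decay is exponential; see Browne (1995), Gaier, Grandits and Schachermayer (2003) and, for the sharp estimate, Hipp and Schmidli (2004). Kötter and Bäuerle (2007) studied the exponential rate under finite-state modulation. For factor models, Hata, Nagai and Sheu (2010) obtained logarithmic asymptotics of a related shortfall probability. We know of no earlier version of (1.2) for the minimal ruin probability in a Markov environment, whether observed or hidden.

We prove such a result here. Our recurrence and moment conditions are of the kind introduced by Collamore (2009), and his spread-out condition is replaced by a smoothness condition on the transition density. The theorem covers hidden regimes, Gaussian factor models and unobserved stochastic volatility. We also establish Ferguson's principle in this setting.

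The regeneration method does not carry over. Knowing that the chain is about to regenerate is information about the next return, so revealing it changes the problem. If it is not revealed, the strategy ties the cycles together. The relevant state is then the filter, which in general is not Harris recurrent. Even the associated eigenvalue problem has mainly been treated under uniform ergodicity or linear Gaussian assumptions [Di Masi and Stettner (1999), Nagai and Peng (2002)].

Our substitute for regeneration is that an insurer who does not know which strategy is appropriate can put a fraction of its capital into each. This is the device behind Cover's (1991) universal portfolio. Here it yields a Harnack inequality, continuity in the filter and regular variation in $u$. We borrow three other ideas:

- the numéraire property under a shifted measure, as used by Guasoni, Kardaras, Robertson and Xing (2014);
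- Goldie's (1991) smoothing of the tail function;
- the use of a monotone divergence to compare filters, as in Clark, Ocone and Coumarbatch (1999).

Section 2 states the results and Section 3 gives examples. The main argument is in Section 4, two supporting results are proved in Section 5, and Section 6 contains extensions.

## 2. Statement of results

### 2.1. The model

Let $\{X_n\}_{n\ge0}$ be a $\varphi$-irreducible Markov chain with kernel $P$ on a standard Borel space $\mathbb S$. Write $\mathbb P_\mu$ for its law when $X_0\sim\mu$. The insurer knows $\mu$ and observes $Y_n=y(X_n)$, $n\ge1$, where $y$ is a Borel map into a standard Borel space $\mathbb Y$. Put $\mathfrak F_n=\sigma(Y_1,\dots,Y_n)$.

The returns $R_n\in(0,\infty)^d$ and the claims $B_n\in\mathbb R$ are fixed Borel functions of $Y_n$. We also regard $R$ and $B$ as functions on $\mathbb S$.

A *strategy* is a sequence of Borel maps $\pi_n=\pi_n(Y_1,\dots,Y_{n-1})$ with values in the simplex $\Delta=\{p\in[0,1]^d:\sum_ip^i=1\}$. Set

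$$G_n^\pi=\prod_{k=1}^n\langle\pi_k,R_k\rangle,\qquad W^\pi=\sup_{n\ge1}\sum_{k=1}^n\frac{B_k}{G_k^\pi},\qquad \bar W^\pi=\sum_{k\ge1}\frac{|B_k|}{G^\pi_k}.$$

By (1.1), $Z_n<0$ for some $n$ exactly when $W^\pi>u$. The *minimal ruin probability* is

$$\Psi(\mu,u)=\inf_\pi\mathbb P_\mu\{W^\pi>u\},\qquad u\ge0, \tag{2.1}$$

and we set $\Psi(\mu,u)=1$ for $u<0$. The *filter* $\mu_n$ is the conditional law of $X_n$ given $\mathfrak F_n$.

### 2.2. Hypotheses and main theorems

Fix a reference state $x_*$.

*Notation.*

$$\Lambda(\alpha)=\limsup_{n\to\infty}\frac1n\log\inf_\pi\mathbb E_{x_*}[(G_n^\pi)^{-\alpha}],\qquad \mathfrak r=\sup\{\alpha\ge0:\Lambda(\alpha)\le0\},$$

$$f=\log(1+|B|)+\max_i(\log R^i)^-,\qquad F_n=\sum_{k=1}^nf(X_k),\qquad \mathcal L_ah=\{x:h(x)\le a\}.$$

*Hypotheses.*

**(H₁)** $\Lambda(\alpha)<0$ for some $\alpha>0$, and $\mathfrak r<\infty$.

**(H₂)** There are a Borel function $h:\mathbb S\to[0,\infty)$ and constants $\bar\alpha>\mathfrak r$, $\beta>0$ such that

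$$\sup_{n\ge1}\frac1n\log\mathbb E_{x_*}\exp\Big\{\sum_{k=1}^n(\bar\alpha f+\beta h)(X_k)\Big\}<\infty .$$

**(H₃)** For every $a$ there are $\varphi$-positive sets $E_1,\dots,E_l$ and a constant $D_a$ such that $P(x,\cdot)\le D_a\sum_iP(x_i,\cdot)$ whenever $x\in\mathcal L_ah$ and $x_i\in E_i$.

**(𝔐)** For all large $a$ there are $\delta_a\in(0,1)$ and a probability measure $\nu_a$ such that $P(x,\cdot)\ge\delta_a\nu_a$ for $x\in\mathcal L_ah$. Moreover $\nu_a(\mathcal L_ah)>0$, and $\nu_a\{B>z\max_iR^i\}>0$ for every $z$.

The last hypothesis rules out lattice effects.

**(H₄)** $\mathbb S=\mathbb R\times\mathbb S'$, $X_n=(\zeta_n,X'_n)$ and $Y_n=(\zeta_n,y'(X_n'))$, where $\zeta_n=\log R_n^1$. The claims and the relative returns $R^i_n/R^1_n$ are functions of $y'(X'_n)$. The kernel has a density $q$ with respect to the product of Lebesgue measure and a $\sigma$-finite measure on $\mathbb S'$. For some $\kappa\ge0$ and all $x',x_1'$, the function

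$$(z,z_1)\mapsto e^{\kappa(z^2+z_1^2)}\,q((z,x'),(z_1,x_1'))$$

is log-convex or identically zero.

Choose $D$ with $\log D$ larger than the supremum in (H₂), and set

$$V(x)=e^{\beta h(x)}\sum_{n\ge0}D^{-n}\,\mathbb E_x\exp\Big\{\sum_{k=1}^n(\bar\alpha f+\beta h)(X_k)\Big\}. \tag{2.2}$$

Section 5.1 shows that $V$ is finite everywhere. Write $\|\mu\|=\int V\,d|\mu|$, and let $\mathcal C_L$ be the set of probability measures with $\|\mu\|\le L$. All initial laws below have finite norm. In particular, every point mass is allowed.

**Theorem 2.1.** *Assume (H₁)–(H₄) and (𝔐). Then there are a positive solution $r$ of*

$$r(\mu)=\min_{p\in\Delta}\mathbb E_\mu\big[\langle p,R_1\rangle^{-\mathfrak r}\,r(\mu_1)\big] \tag{2.3}$$

*and a constant $C\in(0,\infty)$ such that, uniformly on each $\mathcal C_L$,*

$$\lim_{u\to\infty}u^{\mathfrak r}\,\Psi(\mu,u)=C\,r(\mu). \tag{2.4}$$

Equation (2.3) is the Bellman equation of an investor with a distant horizon and utility $-z^{-\mathfrak r}$. It does not involve the claims or the capital. Let $p^*(\mu)$ be a measurable minimizer, and let $\pi^*$ be the strategy $\pi^*_n=p^*(\mu_{n-1})$.

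**Theorem 2.2.** *Under the same hypotheses, $\mathbb P_\mu\{W^{\pi^*}>u\}=O(\Psi(\mu,u))$. If $\pi^u$ are any strategies with $\mathbb P_\mu\{W^{\pi^u}>u\}\sim\Psi(\mu,u)$, then for every $n$,*

$$\langle\pi_n^u,R_n\rangle\to\langle\pi_n^*,R_n\rangle\quad\text{in }\mathbb P_\mu\text{-probability as }u\to\infty .$$

### 2.3. Remarks on the hypotheses

Conditions (H₂), (H₃) and the minorization are adapted from Collamore (2009). They concern only the uncontrolled chain, and nothing is assumed about the filter or the optimal strategy. The last requirement in (𝔐) says that a single claim can cause ruin. It holds for independent compound Poisson claims.

Some condition like (H₄) is needed, since (1.2) already fails for i.i.d. lattice returns. We do not claim that (H₄) is the weakest possible. Section 6.1 records what holds without it. As is usual for (1.2), the constant $C$ is not explicit.

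## 3. Examples

In each example we assume that $\zeta_n$ has positive stationary mean. Holding the first asset then shows that $\Lambda(\alpha)<0$ for small $\alpha>0$. Also, for large $a$, $\nu_a$ will charge $\mathcal L_ah\cap\{\max_iR^i\le\frac12\}$, so that $\Lambda(\alpha)\ge\alpha\log2-\text{const}$. Thus (H₁) holds. The claims are assumed to be unbounded above, with a finite moment of some order exceeding $\mathfrak r$.

**Example 3.1** (Hidden regimes). Let $\{J_n\}$ be a finite chain with positive transition matrix. Given the regimes, let the variables $\log R_n$ and $B_n$ all be independent, with laws determined by $J_n$, and let $\log R_n$ be nondegenerate Gaussian. The insurer sees only $(R_n,B_n)$.

Here $P(x,\cdot)\le\text{const}\cdot P(x',\cdot)$ for all $x,x'$, so (H₂), (H₃) and (𝔐) hold with $h\equiv0$. Condition (H₄) holds because $\log q$ is quadratic in $z_1$.

**Example 3.2** (Gaussian factors). Let $X_n=m+AX_{n-1}+\varepsilon_n$ in $\mathbb R^k$, where $A$ has spectral radius less than one and the noise is i.i.d. nondegenerate Gaussian. The first $d$ coordinates are $\zeta_n$ and the logarithmic relative returns. The others are factors, any of which may be hidden. Append independent i.i.d. claims to the state, and take $h(x)=|x|$.

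Condition (H₂) follows from $\sum_{j\le n}|X_j|\le\text{const}\,(n+|X_0|+\sum_{j\le n}|\varepsilon_j|)$. For (𝔐), use the everywhere positive function $\inf_{|x|\le a}q(x,\cdot)$.

For (H₃), let the $E_i$ be unit balls around the vertices of a large cube. Then every $x\in\mathcal L_ah$ is a convex combination of the $x_i$. The bound follows because, up to a locally bounded term depending only on $x$, $\log q(x,x_1)$ is affine in $x$. Finally, $\log q$ is quadratic, which gives (H₄).

**Example 3.3** (Unobserved volatility). Let $(\zeta_n,\xi_n,\log\sigma_n)$ be an autoregression as in Example 3.2, again with i.i.d. claims. Here $e^{\zeta_n}$ is the return on a bank account after inflation, and a stock returns $e^{\zeta_n+m+\sigma_n\xi_n}$. If a fraction of at least $p_0>0$ must stay in the bank, take

$$R_n^1=e^{\zeta_n},\qquad R_n^2=e^{\zeta_n}\big(p_0+(1-p_0)e^{m+\sigma_n\xi_n}\big).$$

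Only returns and claims are observed. Since $\max_i(\log R^i)^-\le|\zeta|-\log p_0$, the verification in Example 3.2 applies.

## 4. Proofs of the main theorems

### 4.1. Sketch of the proofs

We first solve (2.3) and use the solution to shift the measure. We then study

$$g(\mu,t)=e^{\mathfrak rt}\,\Psi(\mu,e^t)/r(\mu)$$

through its extreme limit values

$$\bar c=\sup_L\limsup_{t\to\infty}\sup_{\mu\in\mathcal C_L}g(\mu,t),\qquad \underline c=\inf_L\liminf_{t\to\infty}\inf_{\mu\in\mathcal C_L}g(\mu,t).$$

Following $\pi^*$ is always possible, so $g$ is nearly subharmonic under the shifted measure. Consequently values close to $\bar c$ occur at *every* high level $t$. Two filters come close with positive probability, so such values can be reached from any state. The numéraire property prevents any strategy from avoiding the resulting cost. This forces $\underline c=\bar c$.

### 4.2. Formal proofs of Theorems 2.1 and 2.2

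We extend $\mathbb P_\mu$, $\Psi$ and $r$ homogeneously to finite measures $\mu$. The letter $K$ denotes constants that do not depend on $\mu,u,t$ or $n$. Fix $\theta\in(0,\frac12]$ with $\theta<\mathfrak r$ and $\mathfrak r+2\theta\le\bar\alpha$.

The filter $\mu_n$ is a Borel function of $(\mu_{n-1},Y_n)$, and given $\mathfrak F_n$ the shifted chain has law $\mathbb P_{\mu_n}$. We use the following standard facts on Borel control models with nonnegative costs [Bertsekas and Shreve (1978), Chapters 8–10]. The filter is a sufficient statistic. Value functions are universally measurable and satisfy the optimality equation. For a given initial law, a universally measurable strategy agrees a.s. with a Borel one.

By (2.2), $P(e^{\bar\alpha f}V)\le De^{-\beta h}V$. Since $F_n$ is $\mathfrak F_n$-measurable, this gives the first of the bounds

$$\mathbb E_\mu\big[e^{\bar\alpha F_n}\|\mu_n\|\big]\le D^n\|\mu\|,\qquad \frac{1+|B_n|}{G_n^\pi}\le e^{F_n}\quad\text{for every }\pi. \tag{4.1}$$

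The second is immediate from the definition of $f$.

Given a positive solution $r$ of (2.3), put $G_n^*=G_n^{\pi^*}$, $S_n=-\log G_n^*$ and $U(\mu)=\|\mu\|/r(\mu)$. Define the *shifted measure* $\mathbb Q_\mu$ on observation sequences by

$$\frac{d\mathbb Q_\mu}{d\mathbb P_\mu}\Big|_{\mathfrak F_n}=\frac{e^{\mathfrak rS_n}r(\mu_n)}{r(\mu)} .$$

Under $\mathbb Q_\mu$, $\{(\mu_n,S_n)\}$ is a Markov-additive process. The next two results are proved in Section 5. Neither uses (H₄).

**Theorem 4.1.** *Equation (2.3) has a solution with $0<r(\mu)\le\|\mu\|$ and the following properties.*

(i) *The function $r$ is bounded away from zero on each $\mathcal C_L$, and each set $\{U\le L\}$ of probability measures lies in some $\mathcal C_{L'}$. Uniformly in $\mu,\mu'\in\mathcal C_L$, both $r(|\mu-\mu'|)$ and $|r(\mu)-r(\mu')|$ tend to zero with $|\mu-\mu'|(\mathbb S)$.*

(ii) *For all $p\in\Delta$, $\ \mathbb E^Q_\mu[\langle p,R_1\rangle/\langle p^*(\mu),R_1\rangle]\le1$.*

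(iii) *For some constant $b>0$,* $\ \mathbb E_\mu^Q[(1+|B_1|)^\theta e^{\theta|S_1|}U(\mu_1)]\le\frac14U(\mu)+b$.

(iv) *$S_n\to\infty$ $\mathbb Q_\mu$-a.s., and for all real $t$,*

$$\sum_{n\ge0}\mathbb E_\mu^Q\big[U(\mu_n)e^{-\theta|t-S_n|}\big]\le 2U(\mu)e^{-\theta|t|}+K.$$

For two initial laws $\mu,\mu'$, let $\mathsf P_n,\mathsf P'_n$ be the laws of $(Y_1,\dots,Y_n)$ and let $d\lambda_n=\sqrt{d\mathsf P_n\,d\mathsf P_n'}$. By the Cauchy–Schwarz inequality,

$$\lambda_n(E)^2\le\min\{\mathsf P_n(E),\mathsf P_n'(E)\}. \tag{4.2}$$

**Proposition 4.1.** *For every $L$ there are $L'$ and $\delta>0$ with the following property. For each $\varepsilon>0$ there is an $N$ such that, for all $\mu,\mu'\in\mathcal C_L$, one can find $n\le N$ and $\Gamma\subset\mathbb Y^n$ with $\lambda_n(\Gamma)\ge\delta$ on which*

$$\mu_n,\mu_n'\in\mathcal C_{L'},\qquad|\mu_n-\mu_n'|(\mathbb S)\le\varepsilon,\qquad\max_{k\le n}\max_iR_k^i\le N.$$

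We note two consequences of Theorem 4.1. Set $B_0=0$. Since $U\ge1$, iterating (iii) gives

$$\mathbb E_\mu^Q\big[(1+|B_n|)^\theta e^{\theta|S_n|}U(\mu_n)\big]\le(1+b)^nU(\mu). \tag{4.3}$$

For $s\ge0$, let $\tau(s)=\inf\{n:S_n>s\}$. Applying (iii) at time $n-1$ on the event $\{n\le\tau(s)\}$, and then (iv), we obtain

$$\mathbb E_\mu^Q\sum_{n=0}^{\tau(s)}(1+|B_n|)^\theta\,U(\mu_n)\,e^{\theta(S_n-s)}\le K_0\big(1+U(\mu)e^{-\theta s}\big) \tag{4.4}$$

for a constant $K_0$.

**Lemma 4.1.** *Let $\chi(u)=u^{-\mathfrak r}e^{-\theta|\log u|}$. For all $u>0$,*

$$\mathbb P_\mu\{\bar W^{\pi^*}>u\}\le Kr(\mu)u^{-\mathfrak r}+K\|\mu\|\chi(u).$$

*In particular, $g(\mu,t)\le K(1+U(\mu)e^{-\theta|t|})$ and $\bar c<\infty$.*

*Proof.* Put $\Phi(\mu,u)=\sum_{n\ge0}\mathbb E_\mu[\|\mu_n\|\chi(uG_n^*)]$. By Theorem 4.1(iv),

$$\Phi(\mu,u)\le2\|\mu\|\chi(u)+Kr(\mu)u^{-\mathfrak r}\le K\|\mu\|u^{-\mathfrak r}.$$

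For $M\ge1$, let $\Phi_M=\min\{1,M\Phi\}$ when $u>0$, and $\Phi_M=1$ when $u\le0$. Write $v=uG_1^*$.

For $0\le s\le\frac12$ we have $\chi((1-s)z)\le(1+Ks)\chi(z)$. Hence, if $|B_1|\le v/2$,

$$\Phi(\mu_1,v-|B_1|)\le\Phi(\mu_1,v)+K\|\mu_1\|v^{-\mathfrak r}(|B_1|/v)^{2\theta}.$$

If $|B_1|>v/2$, we use $\Phi_M\le1\le(2|B_1|/v)^{\mathfrak r+2\theta}$. Together with (4.1), these bounds give

$$\mathbb E_\mu\Phi_M(\mu_1,v-|B_1|)\le M\big[\Phi(\mu,u)-\|\mu\|\chi(u)+K\|\mu\|u^{-\mathfrak r-2\theta}\big],$$

with $K$ independent of $M$. The right-hand side is at most $M\Phi(\mu,u)$ for $u$ above some $u_0\ge1$.

Take $M=1/\chi(u_0)$. As $\chi$ is decreasing, $\Phi_M=1$ for $u\le u_0$. Thus $\Phi_M$ is superharmonic for the process (1.1) with strategy $\pi^*$ and claims $|B_n|$, and it equals one at ruin. It therefore bounds the ruin probability of that process. ∎

Fix $\ell$ with $e^{\mathfrak r\ell}>1+\mathfrak r$ and $e^\ell>2(1+\mathfrak r)/\mathfrak r$. For a stopping time $\sigma$, set

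$$\Omega_\eta=\Big\{\sum_{k\le\sigma}|B_k|e^{S_k-t}\le\eta\Big\}.$$

**Lemma 4.2.** *Let $\sigma<\infty$ $\mathbb Q_\mu$-a.s. and let $c,\eta>0$. Let $\xi$ be $\mathfrak F_\sigma$-measurable, with values in $\{0\}\cup[1,2]$, and zero outside $\Omega_\eta$. Suppose that $g(\mu_\sigma,s)\ge c\,\xi^{1+\mathfrak r}$ whenever $|s-(t-S_\sigma)|\le\ell$. Then*

$$g(\mu,t)\ge c\big[(1+\mathfrak r)\mathbb E^Q_\mu\xi-\mathfrak r(1+\eta)\big]. \tag{4.5}$$

*Consequently $\underline c>0$.*

*Proof.* Take any strategy $\pi$ and let $u=e^t$. Put $z_n=Z_n/(uG_n^*)$ before ruin, and $z_n=0$ from the time of ruin onward. Then $z_0=1$ and

$$z_n\le\frac{\langle\pi_n,R_n\rangle}{\langle\pi_n^*,R_n\rangle}\,z_{n-1}+|B_n|e^{S_n-t}.$$

Define $z_n'$ by the same recursion with equality, keeping the additive terms only while their running sum is at most $\eta$. By Theorem 4.1(ii), $z_n'$ minus the sum of the retained terms is a $\mathbb Q_\mu$-supermartingale bounded below. On $\Omega_\eta$ we have $z_\sigma\le z'_\sigma$, so

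$$\mathbb E_\mu^Q[z_\sigma;\Omega_\eta]\le1+\eta. \tag{4.6}$$

Conditioning on $\mathfrak F_\sigma$ and changing the measure gives

$$\frac{u^{\mathfrak r}\,\mathbb P_\mu\{W^\pi>u\}}{r(\mu)}\ge\mathbb E^Q_\mu\psi(z_\sigma),\qquad\psi(z):=\frac{e^{\mathfrak r(t-S_\sigma)}\Psi(\mu_\sigma,ze^{t-S_\sigma})}{r(\mu_\sigma)}. \tag{4.7}$$

The function $\psi$ is nonincreasing. On $\{\xi>0\}$, the hypothesis therefore yields, for all $z\ge0$,

$$\psi(z)\ge c\,\xi^{1+\mathfrak r}\min\{z^{-\mathfrak r},e^{\mathfrak r\ell}\}\mathbf 1_{\{z\le e^\ell\}}\ge c\,[(1+\mathfrak r)\xi-\mathfrak rz]. \tag{4.8}$$

The last expression is the tangent to $c\,\xi^{1+\mathfrak r}z^{-\mathfrak r}$ at $z=\xi$. Outside $[e^{-\ell},e^\ell]$, the second inequality holds by the choice of $\ell$. Now (4.5) follows from (4.6)–(4.8).

For the last assertion, take $\eta=1/(2+4\mathfrak r)$ and $\sigma=\tau(t-t_0)$. Given $L$, the right-hand side of (4.4) is at most $2K_0$ on $\mathcal C_L$ once $t$ is large. By Markov's inequality and $\theta\le1$, we then have $\mathbb Q_\mu(\Omega_\eta^c)\le2K_0\eta^{-\theta}e^{-\theta t_0}$. Using (4.4) again, we can choose $t_0$ and $L'$, independently of $L$, so that the event

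$$\Omega_\eta\cap\{\mu_\sigma\in\mathcal C_{L'},\ |t-S_\sigma-t_0|\le L'\}$$

has probability at least $1-\eta$. Let $\xi$ be its indicator.

By (𝔐), ruin in one step has probability bounded away from zero, uniformly over strategies, initial laws in $\mathcal C_{L'}$ and bounded capital. Hence

$$c:=\inf\{g(\rho,s):\rho\in\mathcal C_{L'},\ |s-t_0|\le L'+\ell\}>0,$$

and (4.5) gives $\underline c\ge c/2$. ∎

The next lemma is the only place where (H₄) is used directly.

**Lemma 4.3.** *Fix $L$.*

(i) *As $t\to\infty$, $g(\mu,t+s)-g(\mu,t)\to0$ uniformly in $\mu\in\mathcal C_L$ and $|s|\le L$.*

(ii) *For each $\eta>0$ there is an $\varepsilon>0$ such that $|g(\mu,t)-g(\mu',t)|\le\eta$ for all large $t$ and all $\mu,\mu'\in\mathcal C_L$ with $|\mu-\mu'|(\mathbb S)\le\varepsilon$.*

*Proof.* We first show that for any strategies $\pi,\pi'$ and any $u,u'>0$, there is a strategy $\pi''$ such that, path by path,

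$$\{W^{\pi''}>u+u'\}\subset\{W^\pi>u\}\cap\{\bar W^{\pi'}>u'\}. \tag{4.9}$$

Open two accounts with balances $u$ and $u'$, invested according to $\pi$ and $\pi'$. The first pays the claims until it would become negative. It is then closed, and the second pays the deficit and all later claims. In period $n$ the second account pays at most $|B_n|$, so it stays nonnegative if $\bar W^{\pi'}\le u'$. The average of $\pi$ and $\pi'$, weighted by the current balances, is the required strategy.

(i) Fix $n$. Let $\Theta_s$ be the map on paths that subtracts $s$ from $\zeta_1,\dots,\zeta_n$, and let $\mathbb P^s=\mathbb P_\mu\circ\Theta_s^{-1}$. Let $q_s$ be the density of $(X_1,\dots,X_{n+1})$ given $X_0$ under $\mathbb P^s$. Later transitions do not depend on $s$.

By (H₄), $e^{2\kappa ns^2-\mathfrak rns}q_s$ is convex in $s$. Given $v\in\mathbb R$ and $n\ge v^2$, the point $s_0=v/n$ lies between $0$ and $s_1=\pm n^{-1/2}$, where the sign is that of $v$. Convexity gives the inequality of measures

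$$e^{-\mathfrak rv}\,\mathbb P^{s_0}\le\mathbb P_\mu+\frac{|v|e^{2\kappa}}{\sqrt n}\,e^{-\mathfrak rns_1}\,\mathbb P^{s_1}. \tag{4.10}$$

Because $\zeta_k$ is observed, $\pi\mapsto\pi^s:=\pi\circ\Theta_s$ is a bijection of the strategies. Moreover $G_k^\pi\circ\Theta_s=e^{-s(k\wedge n)}G_k^{\pi^s}$. By (4.1),

$$|W^\pi\circ\Theta_s-e^{ns}W^{\pi^s}|\le 2ne^{n|s|}e^{F_n},$$

and the same bound holds for $\bar W$. For fixed $n,s,\varepsilon$, the right-hand side exceeds $\varepsilon u/2$ with probability $O(u^{-\bar\alpha})$, uniformly on $\mathcal C_L$. Hence, for every $\pi''$,

$$\mathbb P^{s_0}\{W^{\pi''}>(1+\varepsilon)u\}\ge\Psi(\mu,(1+2\varepsilon)e^{-v}u)-O(u^{-\bar\alpha}).$$

For $\pi'=\pi^*\circ\Theta_{-s_1}$, Lemma 4.1 similarly gives

$$\mathbb P^{s_1}\{\bar W^{\pi'}>\varepsilon u\}\le KL\,e^{\mathfrak rns_1}(\varepsilon u)^{-\mathfrak r}+O(u^{-\bar\alpha}).$$

Apply (4.10) to the event (4.9) with $u'=\varepsilon u$, and take the infimum over $\pi$. The factors $e^{\pm\mathfrak rns_1}$ cancel, leaving

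$$e^{-\mathfrak rv}\Psi(\mu,(1+2\varepsilon)e^{-v}u)\le\Psi(\mu,u)+KL|v|n^{-1/2}(\varepsilon u)^{-\mathfrak r}+O(u^{-\bar\alpha}).$$

Given $s\in\mathbb R$, take $v=\log(1+2\varepsilon)-s$. Let $u\to\infty$, then $n\to\infty$, and finally $\varepsilon\to0$. Since $g$ and $1/r$ are bounded on $\mathcal C_L$,

$$\limsup_{t\to\infty}\sup_{\mu\in\mathcal C_L}[g(\mu,t+s)-g(\mu,t)]\le0.$$

Using both $s$ and $-s$ proves (i) for fixed $s$. Uniformity in $s$ follows because $e^{-\mathfrak rt}g(\mu,t)$ is monotone in $t$.

(ii) Put $\rho=|\mu-\mu'|$, so that $\mathbb P_{\mu'}\le\mathbb P_\mu+\mathbb P_\rho$. In (4.9), let $\pi'$ be the strategy $\pi^*$ for the initial law $\rho/\rho(\mathbb S)$. By Lemma 4.1, for any $\gamma>0$,

$$\Psi(\mu',(1+\gamma)u)\le\Psi(\mu,u)+Kr(\rho)(\gamma u)^{-\mathfrak r}+KL\chi(\gamma u).$$

Choose $\gamma$ small and then $\varepsilon$ small, and apply part (i) and Theorem 4.1(i). The claim follows by symmetry in $\mu,\mu'$. ∎

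**Lemma 4.4.** *There are a constant $L_1$ and laws $\rho_t\in\mathcal C_{L_1}$ such that, for every $n$ and $\varepsilon>0$,*

$$\mathbb Q_{\rho_t}\{|g(\mu_n,t)-\bar c|>\varepsilon\}\to0\qquad\text{as }t\to\infty.$$

*Proof.* Define the smoothed function

$$\check g(\mu,t)=\frac{e^{\mathfrak rt}\int_1^2\Psi(\mu,ze^t)\,dz}{r(\mu)\int_1^2z^{-\mathfrak r}\,dz}.$$

It is an average of $g(\mu,\cdot)$ over $[t,t+\log2]$.

The optimality equation gives $\Psi(\mu,zu)\le\mathbb E_\mu\Psi(\mu_1,zv-|B_1|)$, where $v=uG_1^*$. If $|B_1|\le v/2$, then by monotonicity

$$\int_1^2\Psi(\mu_1,zv-|B_1|)\,dz-\int_1^2\Psi(\mu_1,zv)\,dz\le\frac{|B_1|}{v}\Psi(\mu_1,v/2)\le K\|\mu_1\|\,|B_1|^\theta v^{-\mathfrak r-\theta}.$$

Otherwise the difference is at most $1\le(2|B_1|/v)^{\mathfrak r+\theta}$. By (4.1),

$$\check g(\mu,t)\le\mathbb E_\mu^Q\,\check g(\mu_1,t-S_1)+KU(\mu)e^{-\theta t}. \tag{4.11}$$

We use the following observation twice.

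(∗) *Let $\varrho_t$ be random laws and $O_t$ random variables such that $\mathbb E[U(\varrho_t)e^{\theta|O_t|}]$ is bounded and $\liminf_t\mathbb E\,\check g(\varrho_t,t-O_t)\ge\bar c$. Then $g(\varrho_t,t)\to\bar c$ in probability.*

Indeed, by Lemma 4.1, $\check g(\varrho_t,t-O_t)$ is at most a constant plus a variable tending to zero in $L^1$. By tightness, Theorem 4.1(i) and the definition of $\bar c$, the variable $(\check g(\varrho_t,t-O_t)-\bar c)^+$ tends to zero in probability, hence in $L^1$. The condition on the means then forces $\check g(\varrho_t,t-O_t)\to\bar c$ in $L^1$, and Lemma 4.3(i) gives (∗).

Now fix $t>0$. By the definition of $\bar c$ and Lemma 4.3(i), we can choose $\mu$ and $s\ge0$ such that

$$\check g(\mu,t+s)\ge\bar c-1/t,\qquad U(\mu)e^{-\theta s}\le1 .$$

Iterate (4.11) up to $\tau=\tau(s)$. The bound (4.4) controls the error terms and, with Lemma 4.1, justifies optional stopping. With $\varrho_t=\mu_\tau$ and $O_t=S_\tau-s$, we get

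$$\mathbb E_\mu^Q\,\check g(\varrho_t,t-O_t)\ge\bar c-1/t-Ke^{-\theta t},\qquad\mathbb E_\mu^Q\big[U(\varrho_t)e^{\theta O_t}\big]\le2K_0.$$

By (∗), $g(\varrho_t,t)\to\bar c$ in probability. Also $U(\varrho_t)\le4K_0$ with probability at least $\frac12$. So there are deterministic $\rho_t\in\{U\le4K_0\}\subset\mathcal C_{L_1}$ with $g(\rho_t,t)\to\bar c$.

Finally, iterate (4.11) $n$ times from $(\rho_t,t)$. By (4.3), the observation (∗) applies to $(\mu_n,S_n)$ under $\mathbb Q_{\rho_t}$. ∎

**Proof of Theorem 2.1.** We know that $0<\underline c\le\bar c<\infty$, and we must show that $\underline c=\bar c$. Suppose not. Choose $\xi_0\in(1,2]$ and $c_1,c_2$ with

$$\underline c\,\xi_0^{1+\mathfrak r}<c_1<c_2<\bar c.$$

Enlarge $L_1$ so that $\mathcal C_{L_1}$ contains $\{U\le6b\}$. Let $L_2$ and $\delta$ be the constants that Proposition 4.1 assigns to $L_1$. Set

$$\mathcal H_t=\{\rho\in\mathcal C_{L_2}:g(\rho,t)\ge c_1\}.$$

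*Step 1.* We show that there are $N$ and $\delta_1>0$ such that, for all large $t$ and all $\mu\in\mathcal C_{L_1}$,

$$\mathbb Q_\mu\{\mu_n\in\mathcal H_t\text{ for some }n\le N\}\ge\delta_1. \tag{4.12}$$

Take $\varepsilon$ from Lemma 4.3(ii), with $L=L_2$ and $\eta=c_2-c_1$. Apply Proposition 4.1 to $\mu$ and $\mu'=\rho_t$, obtaining $N$, $n$ and $\Gamma$. On $\Gamma$, the densities $d\mathbb Q_\mu/d\mathbb P_\mu$ and $d\mathbb Q_{\mu'}/d\mathbb P_{\mu'}$ on $\mathfrak F_n$ are at least

$$c_3=N^{-N\mathfrak r}L_1^{-1}\inf_{\mathcal C_{L_2}}r>0 .$$

By Lemma 4.4, the set $\Gamma\cap\{g(\mu_n',t)<c_2\}$ therefore has $\mathsf P'_n$-measure tending to zero, uniformly in $\mu$. By (4.2), for large $t$ the rest of $\Gamma$ has $\lambda_n$-measure at least $\delta/2$, and hence $\mathsf P_n$-measure at least $\delta^2/4$. On that set $\mu_n\in\mathcal H_t$. This proves (4.12) with $\delta_1=c_3\delta^2/4$.

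*Step 2.* Let $L$ be arbitrary. By Theorem 4.1(iii), there is a $k$ such that $\mathbb E^Q_\mu U(\mu_k)\le3b$ for all $\mu\in\mathcal C_L$. Then $\mathbb Q_\mu\{\mu_k\in\mathcal C_{L_1}\}\ge\frac12$. Let $\sigma$ be the minimum of $k+N$ and the hitting time of $\mathcal H_t$. By (4.12), $\mathbb Q_\mu\{\mu_\sigma\in\mathcal H_t\}\ge\delta_1/2$.

Fix $\eta>0$ and $0<c<\underline c$. By (4.3), there is an $L'$ such that the event

$$\mathcal E=\Omega_\eta\cap\{\mu_\sigma\in\mathcal C_{L'},\ |S_\sigma|\le L'\}$$

has probability at least $1-\eta$ for all large $t$ and all $\mu\in\mathcal C_L$. Put $\xi=\xi_0$ on $\mathcal E\cap\{\mu_\sigma\in\mathcal H_t\}$, $\xi=1$ on the rest of $\mathcal E$, and $\xi=0$ elsewhere.

For large $t$, the hypothesis of Lemma 4.2 holds by Lemma 4.3(i) and the definition of $\underline c$. Also,

$$\mathbb E^Q_\mu\xi\ge1-\eta+(\xi_0-1)(\delta_1/2-\eta).$$

Applying (4.5) and letting $\eta\to0$ and $c\uparrow\underline c$, we obtain

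$$\liminf_{t\to\infty}\inf_{\mu\in\mathcal C_L}g(\mu,t)\ge\underline c\,\big[1+(1+\mathfrak r)(\xi_0-1)\delta_1/2\big].$$

The right-hand side exceeds $\underline c$ and does not depend on $L$. This contradicts the definition of $\underline c$. Hence (2.4) holds with $C=\underline c=\bar c$. ∎

**Proof of Theorem 2.2.** The first assertion follows from Lemma 4.1 and Theorem 2.1.

For the second, repeat the proof of Lemma 4.2 with $\pi=\pi^u$, $\sigma=n$, $c=(1-\eta)C$ and $\xi=\mathbf 1_{\mathcal E}$, where $\mathcal E$ is chosen as in Step 2. When $\xi=1$ and $|z-1|>\varepsilon$, the second inequality in (4.8) holds with a margin of $c\,\delta(\varepsilon)$, where $\delta(\varepsilon)>0$ does not depend on $\eta$. Thus

$$C+o(1)\ge(1-\eta)C\big[1-(1+2\mathfrak r)\eta+\delta(\varepsilon)\,\mathbb Q_\mu(\mathcal E\cap\{|z_n-1|>\varepsilon\})\big].$$

As $\eta$ is arbitrary, $z_n\to1$ in $\mathbb Q_\mu$-probability. The two measures are equivalent on $\mathfrak F_n$, so $Z_n/u\to G_n^*$ in $\mathbb P_\mu$-probability for each $n$. The conclusion follows from (1.1). ∎

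## 5. Proofs of Theorem 4.1 and Proposition 4.1

### 5.1. Preliminary remarks

The function $V_0=e^{-\beta h}V$ satisfies $V_0=1+D^{-1}P(e^{\bar\alpha f}V)$. The set $\{V_0<\infty\}$ contains $x_*$ and is absorbing, so its complement is $\varphi$-null. Choosing the points $x_i$ of (H₃) in this set shows that $V$ is bounded on every $\mathcal L_ah$. Hence for each $\varepsilon>0$ there are $a$ and $b_\varepsilon$ such that

$$P(e^{\bar\alpha f}V)\le\varepsilon V+b_\varepsilon\mathbf 1_{\mathcal L_ah}. \tag{5.1}$$

Since $V\ge e^{\beta h}$, we also have $\mu(\mathcal L_ah)\ge1-Le^{-\beta a}$ for $\mu\in\mathcal C_L$.

Strategies can be *mixed*. If $\pi^j$ are strategies and the weights $s_j\ge0$ sum to one, then $\sum_js_jG_n^{\pi^j}=G_n^\pi$, where $\pi_n$ is proportional to $\sum_js_jG_{n-1}^{\pi^j}\pi_n^j$.

An equal mixture of two strategies does as well as each of them, up to a factor $2$ in $G_n$. By Hölder's inequality, $\Lambda$ is therefore convex. It is bounded above on $[0,\bar\alpha]$ by (4.1). It is bounded below there by (𝔐), which keeps the chain for $n$ steps in a set of bounded returns with probability at least $e^{-Kn}$. Thus $\Lambda$ is continuous on $(0,\bar\alpha)$, and

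$$\Lambda(\mathfrak r)=0,\qquad\Lambda(\alpha_0)<0\quad\text{for some }\alpha_0\in(0,\mathfrak r). \tag{5.2}$$

### 5.2. A Harnack inequality and the proof of Theorem 4.1

For $\alpha\in(0,\bar\alpha]$ and $\gamma\in[\frac12,1]$, define

$$w(\mu)=\inf_\pi\mathbb E_\mu\sum_{n\ge0}\gamma^n(G_n^\pi)^{-\alpha}V(X_n),\qquad m=\sup_\mu\frac{w(\mu)}{\|\mu\|}\in[1,\infty].$$

The function $w$ is monotone and homogeneous on finite measures. It satisfies

$$w=\|\cdot\|+\gamma Tw,\qquad\text{where }T\phi(\mu)=\inf_{p\in\Delta}\mathbb E_\mu[\langle p,R_1\rangle^{-\alpha}\phi(\mu_1)]. \tag{5.3}$$

**Lemma 5.1.** *For every $a$ there is a $c_a>0$, independent of $\alpha$ and $\gamma$, such that $w(\mu)\ge c_a\,m\,\mu(\mathcal L_ah)$ for all $\mu$.*

*Proof.* Use (5.1) with $\varepsilon=2^{-\bar\alpha-1}$, and call the resulting level $a_0$. Let $E_1,\dots,E_l$ be the sets in (H₃) for $a_0$. Let $m_i\ge1$ be the infimum of $w$ over probability measures carried by $E_i$.

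We first show that $m\le K\sum_im_i$. We may assume that the $m_i$ are finite. Choose laws $\rho_i$ on $E_i$, and strategies $\pi^i$ whose cost from $\rho_i$ is at most $2m_i$. Let $\sigma$ be the first $n\ge0$ with $X_n\in\mathcal L_{a_0}h$. By (5.1),

$$\mathbb E_\mu[e^{\bar\alpha F_n}V(X_n);\sigma\ge n]\le\varepsilon^n\|\mu\|. \tag{5.4}$$

The insurer need not see $\sigma$, so we mix over its possible values. Give weight $2^{-k-1}/l$ to the strategy that invests arbitrarily up to time $k$ and then starts $\pi^i$.

By (5.4), the terms $n\le\sigma$ contribute at most $2\|\mu\|$ to the cost of this mixture. On $\{\sigma=k\}$, the conditional law of $(X_{k+1},X_{k+2},\dots)$ given $X_0,\dots,X_k$ is dominated by the law of $(X_1,X_2,\dots)$ under $D_{a_0}\sum_i\mathbb P_{\rho_i}$. In the $i$th term of this sum, bound the value of the mixture below by its component $(k,i)$. The terms $n>\sigma$ then contribute at most

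$$\sum_{k\ge0}(2^{k+1}l)^{\bar\alpha}\varepsilon^k\|\mu\|\;D_{a_0}\sum_i2m_i\le K\|\mu\|\sum_im_i .$$

It remains to show that $w(\mu)\ge c\,m_i\,\mu(\mathcal L_ah)$ for each $i$, with $c>0$ depending only on $a$. By (𝔐) and irreducibility, there are $k$, $M\ge1$ and $c'>0$ such that

$$\mathbb P_\mu\{X_k\in E_i,\ \text{all returns up to time }k\text{ are at most }M\}\ge c'\mu(\mathcal L_ah)$$

for all $\mu$. By monotonicity and homogeneity, $w(\mu_k)\ge\mu_k(E_i)m_i$. Hence

$$w(\mu)\ge\gamma^kT^kw(\mu)\ge2^{-k}M^{-k\bar\alpha}c'\,m_i\,\mu(\mathcal L_ah).\qquad∎$$

**Lemma 5.2.** *If $\gamma e^{\Lambda(\alpha)}<1$, then $m<\infty$, and for all $\mu$ and $n$,*

$$\inf_\pi\mathbb E_\mu\big[(G_n^\pi)^{-\alpha}\|\mu_n\|\big]\le m\Big(\frac{1-1/m}{\gamma}\Big)^n\|\mu\|. \tag{5.5}$$

*Proof.* For each $n\ge1$, take a strategy that minimizes $\mathbb E_{x_*}[G_n^{-\alpha}]$ up to a factor $2$. Mix these strategies with weights $1/(n(n+1))$. The mixture satisfies $\sum_n\gamma^n\mathbb E_{x_*}[G_n^{-\alpha}]<\infty$.

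By (5.1), the numbers $e_n=\mathbb E_{x_*}[G_n^{-\alpha}V(X_n)]$ obey

$$e_{n+1}\le\tfrac12e_n+K\,\mathbb E_{x_*}[G_n^{-\alpha}].$$

So $w(\delta_{x_*})<\infty$, and $m<\infty$ by Lemma 5.1.

Now (5.3) gives $\gamma Tw\le(1-1/m)w$. Iterating, and using $\|\cdot\|\le w\le m\|\cdot\|$, we obtain (5.5). ∎

**Proof of Theorem 4.1.** Take $\alpha=\mathfrak r$ and $\gamma<1$, and write $w_\gamma$, $m_\gamma$. By (5.2) and Lemma 5.2, $m_\gamma<\infty$ and $1-1/m_\gamma\ge\gamma$. Thus $m_\gamma\to\infty$ as $\gamma\uparrow1$.

Write $w_\gamma(\mu)=\|\mu\|+\tilde w_\gamma(\mu P)$, where $\tilde w_\gamma(\rho)$ is the minimal cost of the terms $n\ge1$ when $X_1\sim\rho$. Then $\tilde w_\gamma(\rho)\le m_\gamma\,\rho(e^{\bar\alpha f}V)$. Mixing two strategies gives

$$\tilde w_\gamma(\rho+\rho')\le s^{-\mathfrak r}\tilde w_\gamma(\rho)+(1-s)^{-\mathfrak r}\tilde w_\gamma(\rho'),\qquad0<s<1.$$

Minimizing over $s$ shows that $\phi_\gamma=(\tilde w_\gamma/m_\gamma)^{1/(1+\mathfrak r)}$ is subadditive. It is also monotone, so

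$$|\phi_\gamma(\rho)-\phi_\gamma(\rho')|^{1+\mathfrak r}\le|\rho-\rho'|(e^{\bar\alpha f}V). \tag{5.6}$$

By (H₃), all the measures $P(x,\cdot)$ are absolutely continuous with respect to a single probability measure. The measures $\mu P$ therefore form a separable set for the norm in (5.6). By a diagonal argument, $w_\gamma/m_\gamma$ converges pointwise along a sequence $\gamma\uparrow1$ to a limit $r$. By Lemma 5.1,

$$c_a\,\mu(\mathcal L_ah)\le r(\mu)\le\|\mu\|. \tag{5.7}$$

We have $|T\phi-T\phi'|(\mu)\le\mathbb E_\mu[e^{\bar\alpha f(X_1)}|\phi-\phi'|(\mu_1)]$. Dominated convergence in (5.3) thus gives $r=Tr$. The expectation in (2.3) is continuous in $p$, so the minimum is attained and has a measurable selector.

(i) The lower bound on $\mathcal C_L$ follows from (5.7). By (5.1),

$$r(\mu)\le\mu P(e^{\bar\alpha f}V)\le\varepsilon\|\mu\|+b_\varepsilon\,\mu(\mathbb S).$$

With $\varepsilon=1/(2L)$, this bounds $\|\mu\|$ on $\{U\le L\}$. Applied to $|\mu-\mu'|$ and combined with (5.6), it gives the continuity statements.

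(ii) Let $z=\langle p,R_1\rangle/\langle p^*(\mu),R_1\rangle$. Optimality of $p^*$ means that

$$\mathbb E^Q_\mu\,\frac{(1-s+sz)^{-\mathfrak r}-1}{s}\ge0,\qquad0<s\le\tfrac12 .$$

The integrand is bounded above, and it decreases to $\mathfrak r(1-z)$ as $s\downarrow0$. Hence $\mathbb E^Q_\mu z\le1$.

(iii) The left-hand side is at most $2\mu P(e^{\bar\alpha f}V)/r(\mu)$. Apply (5.1) with $\varepsilon=\frac18$, and then (5.7).

(iv) By Lemma 5.2 with $\alpha=\alpha_0$ and $\gamma=1$, there is a $c>0$ such that, for each $\mu$ and $n$, some strategy $\pi$ satisfies

$$\mathbb E^Q_\mu\big[(G_n^*)^{\mathfrak r}(G_n^\pi)^{-\alpha_0}\big]=\frac{\mathbb E_\mu[(G_n^\pi)^{-\alpha_0}r(\mu_n)]}{r(\mu)}\le Ke^{-cn}U(\mu).$$

By (ii), $\mathbb E^Q_\mu[G_n^\pi/G_n^*]\le1$. Hölder's inequality, with weights $1/(1+\alpha_0)$ and $\alpha_0/(1+\alpha_0)$, eliminates $G_n^\pi$ and gives

$$\mathbb E_\mu^Q\exp\Big\{-\frac{\mathfrak r-\alpha_0}{1+\alpha_0}S_n\Big\}\le\big(Ke^{-cn}U(\mu)\big)^{1/(1+\alpha_0)}.$$

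Hence $S_n\to\infty$ a.s., and $\sum_n\mathbb Q_\mu\{S_n\le1\}$ is bounded on $\{U\le4b\}$. By the strong Markov property, the expected number of visits of $(\mu_n,S_n)$ to $\{U\le4b\}\times[s,s+1]$ is then at most $K$, for every $s$ and every initial law.

By (iii),

$$\mathbb E_\mu^Q[e^{\theta|S_1|}U(\mu_1)]\le\tfrac12U(\mu)+b\mathbf 1_{\{U(\mu)\le4b\}}.$$

So the partial sums $\Sigma_N$ of the series in (iv), which are finite, satisfy

$$\Sigma_N\le U(\mu)e^{-\theta|t|}+\tfrac12\Sigma_N+b\sum_{n\ge0}\mathbb E_\mu^Q\big[e^{-\theta|t-S_n|};U(\mu_n)\le4b\big].$$

The last sum is at most $K$ by the bound on visits, which proves (iv). ∎

### 5.3. Proof of Proposition 4.1

Let $H(\rho,\rho')=\int\sqrt{d\rho\,d\rho'}$. By the Cauchy–Schwarz inequality, $H$ is jointly superadditive, and it does not decrease when a Markov kernel is applied to both arguments.

Write $P=(1-\delta_a\mathbf 1_{\mathcal L_ah})P'+\delta_a\mathbf 1_{\mathcal L_ah}\otimes\nu_a$, with $P'$ a Markov kernel. These two properties give

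$$H(\rho P,\rho'P)-H(\rho,\rho')\ge\delta_a\Big[\sqrt{\rho(\mathcal L_ah)\rho'(\mathcal L_ah)}-H(\rho,\rho')\Big]^+. \tag{5.8}$$

Let $H_n$ be the value of $H$ at the laws of $(Y_1,\dots,Y_n,X_n)$ under $\mathbb P_\mu$ and $\mathbb P_{\mu'}$. Since $Y_{n+1}$ is a function of $X_{n+1}$,

$$H_n=\int H(\mu_n,\mu_n')\,d\lambda_n,\qquad H_{n+1}=\int H(\mu_nP,\mu_n'P)\,d\lambda_n.$$

Thus $H_n$ is nondecreasing and at most one. By (5.8), $H_1\ge4\delta$ for some $\delta>0$ depending only on $L$. In particular, $\lambda_n(\mathbb Y^n)\ge4\delta$ for all $n\ge1$.

We choose $n$ and remove from $\mathbb Y^n$ three sets, each of $\lambda_n$-measure at most $\delta$.

First, by (5.1), $\mathbb E_\mu\|\mu_n\|=\mathbb E_\mu V(X_n)$ is bounded uniformly in $n$ and $\mu\in\mathcal C_L$. By (4.2) there is an $L'$, depending only on $L$, such that $\mu_n,\mu_n'\in\mathcal C_{L'}$ outside a set of $\lambda_n$-measure at most $\delta$.

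Second, put $\eta=\varepsilon^2/16$, and choose $a$ so that $\rho(\mathcal L_ah)\ge1-\eta$ on $\mathcal C_{L'}$. Take an integer $N_0\ge1/(\delta\delta_a\eta)$. For some $n\in[1,N_0]$ we have $H_{n+1}-H_n\le1/N_0$. For this $n$, the left-hand side of (5.8) at $(\mu_n,\mu_n')$ is at most $\delta_a\eta$ outside a set of $\lambda_n$-measure at most $\delta$. Outside both sets, $H(\mu_n,\mu_n')\ge1-2\eta$, and so

$$|\mu_n-\mu_n'|(\mathbb S)\le2\sqrt{1-H(\mu_n,\mu_n')^2}\le\varepsilon .$$

Third, the variables $h(X_{k-1})$ are tight uniformly in $k$ and $\mu\in\mathcal C_L$. By (H₃), on each level set of $h$ the kernel is dominated by one finite measure. The returns $R_k$ are therefore uniformly tight as well. So for some $N\ge N_0$, depending only on $L$ and $\varepsilon$, all returns up to time $n$ are at most $N$ outside a set of $\lambda_n$-measure at most $\delta$.

What remains is the required set $\Gamma$. ∎

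## 6. Some extensions

### 6.1. Bounds without smoothness

Theorem 4.1 and Lemmas 4.1 and 4.2 do not use (H₄). Thus, under (H₁)–(H₃) and (𝔐) alone, and for any observation map,

$$0<\underline c\,r(\mu)\le\liminf_{u\to\infty}u^{\mathfrak r}\Psi(\mu,u)\le\limsup_{u\to\infty}u^{\mathfrak r}\Psi(\mu,u)\le\bar c\,r(\mu)<\infty .$$

The strategy $\pi^*$ remains optimal up to a constant factor. This applies in particular to discrete returns.

### 6.2. Reinsurance

Suppose that the insurer also chooses an $\mathfrak F_{n-1}$-measurable treaty $e_n$ from a standard Borel space, and pays $B(e_n,y'(X_n'))$, where $B$ is Borel. Assume there are Borel functions $\underline B,\bar B$ of $y'(x')$ such that $\underline B\le B(e,\cdot)$ and $|B(e,\cdot)|\le\bar B$ for all $e$. Use $\bar B$ in the definition of $f$ and $\underline B$ in (𝔐).

Theorems 2.1 and 2.2 then hold for the ruin probability minimized over both controls. The proofs need three changes:

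- All estimates involving $|B_n|$ are made with $\bar B_n$.
- The one-step bound in Lemma 4.2 is made with $\underline B$.
- In (4.9), the strategy $\pi''$ uses the treaties of $\pi$.

Within a class of treaties having common bounds $\underline B$ and $\bar B$, reinsurance therefore affects only the constant $C$. It changes neither $\mathfrak r$, nor $r$, nor the limiting portfolio.
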